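\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Existence of composite pulse sequences of order $n$\\
with at most $2n$ pulses, and with fewer for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the amplitude error of a qubit rotation through any angle $\alpha\in(0,2\pi)$ can be cancelled to any order $n$ by $2n$ pulses of nominal angle $2\pi$. Low, Yoder and Chuang had obtained such sequences for small $n$ and for small $\alpha$. The constant $2$ turns out not to be optimal: for large $n$, at most $(2-\delta)n$ pulses are needed, where $\delta=\delta(\alpha)>0$. On the other hand, $3n/2$ pulses are always necessary.
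\end{abstract}

\section{Introduction}

Let $X,Y,Z$ be the Pauli matrices. The \emph{pulse} with angle $\theta$ and phase $\varphi$ is the matrix
\[
R_\varphi(\theta)=\exp\bigl(-i\theta(X\cos\varphi+Y\sin\varphi)/2\bigr)\in SU(2).
\]
In the presence of an unknown \emph{amplitude error} $\varepsilon$, every angle is multiplied by $1+\varepsilon$. Let $0<\alpha<2\pi$. We say that $L$ pulses of nominal angle $2\pi$ \emph{correct $R_0(\alpha)$ to order $n$} if their phases satisfy
\begin{equation}\label{eq:phys}
R_{\varphi_1}\bigl(2\pi(1+\varepsilon)\bigr)\cdots R_{\varphi_L}\bigl(2\pi(1+\varepsilon)\bigr)R_0\bigl(\alpha(1+\varepsilon)\bigr)
=(-1)^LR_0(\alpha)+O(\varepsilon^{n+1})
\end{equation}
as $\varepsilon\to0$. Put $\gamma=\alpha/2\pi$ and $\theta=-2\pi\varepsilon$, and add $\pi$ to $\varphi_1,\dots,\varphi_L$. Since $R_\varphi(2\pi)=-I$, condition \eqref{eq:phys} becomes
\begin{equation}\label{eq:main}
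R_{\varphi_1}(\theta)\cdots R_{\varphi_L}(\theta)=R_0(\gamma\theta)+O(\theta^{n+1}).
\end{equation}
For $\gamma>0$ and $n\ge1$, let $L_n(\gamma)$ be the least $L$ for which \eqref{eq:main} has a solution in real phases.

Wimperis \cite{Wim} found solutions with $n=2$ and $L=4$. Brown, Harrow and Chuang \cite{BHC} reached every order, with a number of pulses roughly cubic in $n$. Low, Yoder and Chuang \cite{LYC1} proved the lower bound $L>n$ and proposed solutions of length $L=2n$ as optimal sequences. They gave closed forms for $n\le4$, proved existence for every $n$ when the angle is small, and reached general angles numerically for $n\le12$. Later they reduced the design of such sequences to the design of bounded polynomials \cite{LYC2}; further sequences of small order were computed in \cite{GV}. To our knowledge, two questions have remained open: whether \eqref{eq:main} has a solution of length $2n$ for all orders and all angles, and whether the constant $2$ is best possible. We answer both.

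\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{itemize}
\item[(a)] If $0<\gamma\le2$, then $L_n(\gamma)\le 2n$.
\item[(b)] If $0<\gamma<1$, then $L_n(\gamma)\ge\lceil 3n/2\rceil$.
\item[(c)] If $0<\gamma<1$, there is $\delta=\delta(\gamma)>0$ such that $L_n(\gamma)\le(2-\delta)n$ for all sufficiently large $n$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $0<\alpha<2\pi$. The least number of pulses of nominal angle $2\pi$ that correct $R_0(\alpha)$ to order $n$ lies between $3n/2$ and $2n$. Its ratio to $n$ has upper limit strictly less than $2$.
\end{corollary}

The corollary is the case $\gamma=\alpha/2\pi$ of the theorem. For the proof of the theorem, we follow \cite{LYC2} and replace \eqref{eq:main} by a problem about one trigonometric polynomial of modulus at most $1$. Part (a) then follows from the stability of central Lagrange interpolation, which is known from the theory of difference schemes \cite{Str,IS}. Part (b) is a count of sign changes. Most of the work goes into (c). There we perturb the Lagrange polynomial of degree $p$ so that a number of further Taylor coefficients proportional to $p$ vanishes, without raising the degree or losing the bound on the modulus. The perturbation is obtained from a truncated moment problem.

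\section{Preliminaries}\label{sec:prelim}

Throughout, $\tau=\gamma/2$. Let $\cT_L$ be the set of all functions $\sum_ka_ke^{ik\theta}$ with real coefficients $a_k$, where $k$ runs through $-L/2,-L/2+1,\dots,L/2$. The following classical results can be found in \cite{BE}.

\begin{result}[Fej\'er--Riesz]\label{res:FR}
A nonnegative real cosine polynomial of degree at most $L$ equals $|b(e^{i\theta})|^2$ for a real polynomial $b$ of degree at most $L$.
\end{result}

\begin{result}[Markov brothers, Chebyshev]\label{res:markov}
Let $g$ be a real polynomial of degree at most $N$ with $|g|\le1$ on $[-1,1]$. Then $|g^{(j)}|\le N^{2j}/(1\cdot3\cdots(2j-1))$ on $[-1,1]$ for $j\ge1$, and $|g(x)|\le(2x)^N$ for $x\ge1$.
\end{result}

The first lemma is a form of the factorization theorem of quantum signal processing \cite{LYC2,Haa}. We include its proof.

\begin{lemma}\label{lem:reduction}
Equation \eqref{eq:main} has a real solution if and only if there is $A\in\cT_L$ with
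\begin{equation}\label{eq:A}
|A|\le1\ \text{ on }\R\qquad\text{and}\qquad\re\bigl(e^{-i\tau\theta}A(\theta)\bigr)=1+O(\theta^{2n+2}).
\end{equation}
\end{lemma}
\begin{proof}
Conjugate by a unitary matrix that takes $X$ to $-Z$ and $Y$ to $-X$. The pulses of angle $\theta$ become the matrices
\begin{equation}\label{eq:factor}
e^{i\theta/2}\Pi+e^{-i\theta/2}(I-\Pi),
\end{equation}
where $\Pi$ runs through all real orthogonal projections of rank one, and $R_0(\gamma\theta)$ becomes $D=\diag(e^{i\tau\theta},e^{-i\tau\theta})$. A product of $L$ matrices \eqref{eq:factor} has the form
\begin{equation}\label{eq:V}
V=\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix},\qquad A,B\in\cT_L,\quad |A|^2+|B|^2=1,\quad V(0)=I.
\end{equation}
The squared Frobenius norm of $V-D$ is $4-4\re(e^{-i\tau\theta}A)$. Thus $V=D+O(\theta^{n+1})$ is equivalent to the second condition in \eqref{eq:A}. In particular, \eqref{eq:A} is necessary.

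Conversely, let $A$ satisfy \eqref{eq:A}. Then $A(0)=1$, and Result \ref{res:FR} applied to $1-|A|^2$ completes $A$ to a matrix $V$ as in \eqref{eq:V}. We show by induction on $L$ that every such $V$ is a product of $L$ factors \eqref{eq:factor}. If $L=0$, then $V=I$. If $L\ge1$, let $V_\pm$ be the real matrix coefficients of $e^{\pm iL\theta/2}$ in $V$. From $V^*V=I$ and $\det V=1$ we get $V_-^TV_+=0$ and $\det V_\pm=0$. So there is a real orthogonal projection $\Pi$ of rank one with $\Pi V_+=V_+$ and $\Pi V_-=0$. Multiplying $V$ on the left by the inverse of \eqref{eq:factor} gives a matrix of the form \eqref{eq:V} with $L-1$ in place of $L$.
\end{proof}

Put $y=\sin^2(\theta/2)$. An even analytic function of $\theta$ on the strip $|\re\theta|<\pi$ is an analytic function of $y$ on $\C\setminus[1,\infty)$. For such a function $f$, we write $f_j$ for its $j$th Taylor coefficient at $y=0$. For $p\ge1$, the set $\cT_{2p}$ consists of the functions
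\[
P(y)+iQ(y)\sin\theta,\qquad P,Q\in\R[y],\quad\deg P\le p,\quad\deg Q\le p-1 .
\]
Their moduli are even and $2\pi$-periodic, so it suffices to bound them for $0\le\theta\le\pi$, that is, for $0\le y\le1$. Constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $\tau$.

The function
\[
\rho=\frac{\sin\tau\theta}{\sin\theta}=\tau\,{}_2F_1(1+\tau,1-\tau;3/2;y)
\]
has the coefficients $\rho_j=\tau(1+\tau)_j(1-\tau)_j/\bigl((3/2)_j\,j!\bigr)$. Hence $\rho_j\ge0$ for $0<\tau\le1$, and
\begin{equation}\label{eq:rho}
\rho_j\asymp(j+1)^{-1/2}\qquad\text{for }0<\tau<1.
\end{equation}

\begin{lemma}\label{lem:lagrange}
Let $0<\tau\le1$ and $p\ge1$. Let $\widetilde P$ and $\widetilde Q$ be the Taylor polynomials in $y$ of $\cos\tau\theta$ and $\rho$ of degrees $p$ and $p-1$, respectively, and put $\widetilde A=\widetilde P+i\widetilde Q\sin\theta$. Then $\widetilde A=e^{i\tau\theta}+O(\theta^{2p+1})$ and
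\begin{equation}\label{eq:margin}
1-|\widetilde A|^2=4(2p+1)\rho_p\int_0^yx^p\,\widetilde Q(x)\,dx\ge0 .
\end{equation}
If $\tau<1$, then moreover
\begin{equation}\label{eq:error}
|\widetilde A-e^{i\tau\theta}|\ll y^{p+1/2}\qquad(0\le\theta\le\pi).
\end{equation}
\end{lemma}
\begin{proof}
By definition, $\widetilde A-e^{i\tau\theta}=-i\rho_py^p\sin\theta+O(\theta^{2p+2})$. Hence $d\widetilde A/d\theta-i\tau\widetilde A$ is a trigonometric polynomial of degree at most $p$ that vanishes to order at least $2p$ at $0$. It is therefore a multiple of $y^p$, and comparing leading terms gives
\begin{equation}\label{eq:ode}
\frac{d\widetilde A}{d\theta}-i\tau\widetilde A=-i(2p+1)\rho_p\,y^p .
\end{equation}
It follows that $d|\widetilde A|^2/d\theta=-2(2p+1)\rho_py^p\,\widetilde Q\sin\theta$. As $\sin\theta\,d\theta=2\,dy$ and all $\rho_j$ are nonnegative, we obtain \eqref{eq:margin}. Solving \eqref{eq:ode} also yields
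\[
|\widetilde A-e^{i\tau\theta}|\le(2p+1)\rho_p\int_0^y\frac{x^{p-1/2}}{\sqrt{1-x}}\,dx
\le(2p+1)\rho_p\,y^{p+1/2}\int_0^1\frac{x^{p-1/2}}{\sqrt{1-x}}\,dx .
\]
The last integral is $\ll p^{-1/2}$, so \eqref{eq:error} follows from \eqref{eq:rho}.
\end{proof}

For the rest of this section let $0<\tau<1/2$, and put
\[
\kappa=\sin\theta\,\tan\tau\theta,\qquad\sigma=\frac1{\cos\tau\theta}.
\]

\begin{lemma}\label{lem:kappa}
There is a function $w(t)\asymp t^{2\tau}\sqrt{1-t}$ on $(0,1)$ such that
\begin{equation}\label{eq:kappa}
\kappa_j=-\int_0^1t^{j-2}w(t)\,dt\qquad(j\ge2).
\end{equation}
Furthermore, $-\kappa_j$ and $\sigma_j$ are positive and $\asymp j^{-3/2}$ for $j\ge2$.
\end{lemma}
\begin{proof}
On the closed strip $|\re\theta|\le\pi$, the functions $1/\cos\tau\theta$ and $\tan\tau\theta$ are analytic and bounded. So $\kappa$ and $\sigma$ are $\ll1+|y|$ and extend continuously to both sides of the cut $[1,\infty)$. For $f\in\{\kappa,\sigma\}$ and $j\ge2$, Cauchy's formula gives
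\[
f_j=\frac1\pi\int_1^\infty\frac{\im f(x+i0)}{x^{j+1}}\,dx=\frac1\pi\int_0^1t^{j-1}\im f(t^{-1}+i0)\,dt .
\]
The upper side of the cut corresponds to $\theta=\pi+iu$ with $u>0$ and $t^{-1}=\cosh^2(u/2)$. There
\[
\im\kappa=-\frac{\sin2\pi\tau\,\sinh u}{\cos2\pi\tau+\cosh2\tau u},\qquad
\im\sigma=\frac{2\sin\pi\tau\,\sinh\tau u}{\cos2\pi\tau+\cosh2\tau u}.
\]
The denominator is $\asymp t^{-2\tau}$, while $t\sinh u=2\sqrt{1-t}$ and $\sinh\tau u\asymp t^{-\tau}\sqrt{1-t}$. Thus $w=-t\im\kappa/\pi$ has the stated properties, and $\im\sigma\asymp t^\tau\sqrt{1-t}$. The estimates for $\kappa_j$ and $\sigma_j$ follow by comparison with beta integrals.
\end{proof}

The next lemma prescribes $s$ moments with respect to $w$ and keeps all other moments very small. Here and later we use the elementary inequality
\begin{equation}\label{eq:elem}
(1-t)^at^b\le(a/b)^a\qquad(0\le t\le1,\ a,b>0).
\end{equation}

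\begin{lemma}\label{lem:moments}
Let $M=20000$. There is an absolute constant $\Gamma$ such that the following holds for all $s\ge s_0(\tau)$. Given $m_0,\dots,m_{s-1}\in[-1,1]$, there is a real polynomial $F$ of degree less than $(M+6)s$ whose moments $d_j=\int_0^1t^jF(t)w(t)\,dt$ satisfy
\begin{equation}\label{eq:moments}
d_j=-m_j\quad(0\le j<s),\qquad\sum_{j\ge s}|d_j|\le2^{-s},
\end{equation}
and such that
\begin{equation}\label{eq:growth}
|F(t)|\le\Gamma^s(t-1)^{6s}\,t^{Ms}\qquad(t\ge1).
\end{equation}
\end{lemma}
\begin{proof}
Put $N=Ms$ and $W(t)=(1-t)^{6s}w(t)$. On the real polynomials $g=\sum g_jt^j$ of degree less than $N$, consider the norms
\[
\|g\|=\Bigl(\int_0^1g^2W\,dt\Bigr)^{1/2},\qquad S(g)=\max_{[0,1/2]}|g| .
\]
After the substitution $x=4t-1$, Result \ref{res:markov} gives $|g'|\le4N^2S(g)$ on $[0,1/2]$. So $|g|\ge S(g)/2$ on a subinterval of length $1/(8N^2)$. Since $W(t)\gg2^{-6s}t$ on $[0,1/2]$, we get
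\begin{equation}\label{eq:nik}
S(g)\ll N^2\,8^s\,\|g\| .
\end{equation}
The same result gives $|g_j|\le(2N)^{2j}S(g)/j!^2$. As $\sum_{j<s}(2N)^j/j!\le(2M)^s\sum_js^j/j!$, this implies
\begin{equation}\label{eq:coef}
\sum_{j<s}|g_j|\le(2eM)^{2s}S(g).
\end{equation}

Let $f$ be the unique polynomial of degree less than $N$ with
\[
\int_0^1fgW\,dt=-\sum_{j<s}m_jg_j\qquad\text{whenever }\deg g<N,
\]
and put $F=(1-t)^{6s}f$. Then $d_j=-m_j$ for $j<s$, and $d_j=0$ for $s\le j<N$. Taking $g=f$ and using \eqref{eq:nik} and \eqref{eq:coef}, we find
\begin{equation}\label{eq:fnorm}
\|f\|\ll N^2\,8^s(2eM)^{2s}.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:elem} and \eqref{eq:fnorm},
\begin{align*}
\sum_{j\ge N}|d_j|&\le\int_0^1\frac{t^N}{1-t}\,|f|\,W\,dt
\ll\|f\|\max_{0\le t\le1}(1-t)^{3s-1}t^N\\
&\le\|f\|\Bigl(\frac3M\Bigr)^{3s-1}\ll s^2\Bigl(\frac{864e^2}{M}\Bigr)^s .
\end{align*}
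Since $864e^2/M<1/3$, this proves \eqref{eq:moments} for large $s$. Finally, Result \ref{res:markov} gives $|f(t)|\le(8t)^NS(f)$ for $t\ge1$. Together with \eqref{eq:nik} and \eqref{eq:fnorm}, this proves \eqref{eq:growth} for large $s$, with $\Gamma=2\cdot8^{M+2}(2eM)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of (a)]
Take $p=n$ in Lemma \ref{lem:lagrange}. Then $\widetilde A\in\cT_{2n}$ and $|\widetilde A|\le1$. The function $\re(e^{-i\tau\theta}\widetilde A)$ is even and equals $1+O(\theta^{2n+1})$, so it equals $1+O(\theta^{2n+2})$. Now apply Lemma \ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $A=\sum a_ke^{ik\theta}\in\cT_L$ satisfies \eqref{eq:A}. The squares of the real and imaginary parts of $e^{-i\tau\theta}A$ have sum at most $1$, so the imaginary part is $O(\theta^{n+1})$. With $x_k=k-\tau$ and $m=\lceil n/2\rceil$, we obtain $\sum_ka_k=1$ and
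\begin{equation}\label{eq:linear}
\sum_ka_kx_k^{2j}=0\quad(1\le j\le n),\qquad\sum_ka_kx_k^{2j-1}=0\quad(1\le j\le m).
\end{equation}
As $0<\tau<1/2$, the $L+1$ numbers $x_k$ are nonzero and have distinct absolute values. In order of increasing absolute value they are
\[
-\tau,\ 1-\tau,\ -1-\tau,\ 2-\tau,\ \dots\qquad\text{or}\qquad
\tfrac12-\tau,\ -\tfrac12-\tau,\ \tfrac32-\tau,\ \dots,
\]
according as $L$ is even or odd. In both cases the signs alternate.

Assume that $L+1\le n+m$, and continue this list to $n+m$ numbers $\xi_1,\dots,\xi_{n+m}$. We claim that the $n+m$ monomials in \eqref{eq:linear} are linearly independent on these points. Suppose that $x^2G(x^2)+xH(x^2)$ vanishes at all $\xi_l$, where $G,H$ are real polynomials with $\deg G<n$ and $\deg H<m$. Then
\[
H(\xi_l^2)=-\xi_lG(\xi_l^2),\qquad (GH)(\xi_l^2)=-\xi_lG(\xi_l^2)^2 .
\]
Hence the values of $GH$ at $\xi_1^2<\dots<\xi_{n+m}^2$ alternate weakly in sign, and the divided difference of $GH$ at these points is a sum of terms of one sign. This divided difference is zero, because $\deg GH\le n+m-2$. So $G$ and $H$ vanish at all $\xi_l^2$, and $G=H=0$. This proves the claim.

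The square matrix of values of these monomials at the $\xi_l$ is therefore nonsingular, and \eqref{eq:linear} forces all $a_k$ to vanish. This contradicts $\sum a_k=1$. Thus $L\ge n+m=\lceil3n/2\rceil$.
\end{proof}

\begin{proof}[Proof of (c)]
Here $0<\tau<1/2$. Let $\eta>0$ satisfy
\begin{equation}\label{eq:eta}
(M+7)\eta\le\tfrac18,\qquad\Gamma(48\eta)^6\le\tfrac12 .
\end{equation}
One more upper bound on $\eta$, depending only on $\tau$, is imposed at the end. Let $p$ be sufficiently large in terms of $\tau$ and $\eta$, and put $s=\lfloor\eta p\rfloor$. The implied constants below do not depend on $\eta$ or $p$. We shall construct $A\in\cT_{2p}$ satisfying \eqref{eq:A} with $n=p+s$. By Lemma \ref{lem:reduction}, this gives $L_n(\gamma)\le2\lceil(n+1)/(1+\eta)\rceil$ for all large $n$, and hence (c).

\medskip\noindent\emph{Step 1: the construction.}
Let $\widetilde P,\widetilde Q,\widetilde A$ be as in Lemma \ref{lem:lagrange}. Since $\sigma-\rho\kappa=\cos\tau\theta$ and $\kappa=O(y)$, the Taylor polynomial of degree $p$ of $\sigma-\widetilde Q\kappa$ is $\widetilde P$. Thus
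\[
\widetilde T:=\sigma-\widetilde Q\kappa-\widetilde P=\sum_{j\ge0}m_jy^{p+1+j},\qquad
m_j=\sigma_{p+1+j}-\sum_{k=0}^{p-1}\rho_{p-1-k}\,\kappa_{j+k+2}.
\]
By Lemma \ref{lem:kappa}, all $m_j$ are positive, and this series and those below converge absolutely on $[0,1]$. Moreover,
\begin{equation}\label{eq:m}
p^{-1}\ll m_j\ll\bigl(p(j+1)\bigr)^{-1/2}\qquad(0\le j\le p).
\end{equation}
For the lower bound, use $-\kappa_{j+k+2}\gg p^{-3/2}$ and $\sum_{k<p}\rho_k\asymp\sqrt p$. For the upper bound, the terms with $k<p/2$ contribute $\ll p^{-1/2}(j+1)^{-1/2}$ by \eqref{eq:rho}, and all other terms together contribute $\ll p^{-1}$.

In particular, $m_0,\dots,m_{s-1}\in[0,1]$ for large $p$. Let $F$ be the polynomial provided by Lemma \ref{lem:moments} for these numbers, and put
\[
\Delta(y)=y^{p-1}F(1/y),\qquad Q=\widetilde Q+\Delta .
\]
By \eqref{eq:eta} we have $(M+6)s+1\le p/8$. So $\Delta$ is a polynomial of degree at most $p-1$, and \eqref{eq:growth}, \eqref{eq:elem} and \eqref{eq:eta} give
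\begin{equation}\label{eq:Delta}
|\Delta(y)|\le\Gamma^s(1-y)^{6s}y^{7p/8}\le\Gamma^s\Bigl(\frac{48s}{p}\Bigr)^{6s}y^{3p/4}\le2^{-s}y^{3p/4}\qquad(0\le y\le1).
\end{equation}
Let $P$ be the Taylor polynomial of degree $p$ of $\sigma-Q\kappa$, and put $A=P+iQ\sin\theta\in\cT_{2p}$. By \eqref{eq:kappa}, the coefficient of $y^{p+1+j}$ in $-\Delta\kappa$ is $d_j$ for all $j\ge0$. Hence \eqref{eq:moments} shows that
\begin{equation}\label{eq:T}
T:=\sigma-Q\kappa-P=\sum_{j\ge s}(m_j+d_j)\,y^{p+1+j}.
\end{equation}
Consequently,
\begin{equation}\label{eq:re}
\re(e^{-i\tau\theta}A)=(P+Q\kappa)\cos\tau\theta=1-T\cos\tau\theta=1+O(\theta^{2(p+s)+2}).
\end{equation}
It remains to prove $|A|\le1$ for $0\le\theta\le\pi$.

\medskip\noindent\emph{Step 2: the bound when $y^p$ is small.}
Put $r=Q\sin\theta-\sin\tau\theta$. Then $P=\cos\tau\theta-r\tan\tau\theta-T$, and therefore
\begin{equation}\label{eq:identity}
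1-|A|^2=2T\cos\tau\theta-(T+r\tan\tau\theta)^2-r^2 .
\end{equation}
The terms of \eqref{eq:T} involving the $d_j$ have total modulus at most $2^{-s}y^{p+1+s}$. For large $p$ this is at most $m_sy^{p+1+s}$, by \eqref{eq:m}. Since $s\le p/8$, another application of \eqref{eq:m} gives
\begin{equation}\label{eq:Tlow}
T\ge\sum_{s<j\le p/2}m_jy^{p+1+j}\gg y^{3p/2+1}.
\end{equation}
As in \eqref{eq:re}, we have $\widetilde T\cos\tau\theta=1-\re(e^{-i\tau\theta}\widetilde A)$. Since $\cos\tau\theta\ge\cos\pi\tau>0$, it follows from \eqref{eq:error} that
\[
T\le\widetilde T+2^{-s}y^{p+1}\ll y^{p}.
\]
Next, $r=\im(\widetilde A-e^{i\tau\theta})+\Delta\sin\theta$ and $\sin^2\theta\le4y$. So \eqref{eq:error}, \eqref{eq:Delta} and \eqref{eq:Tlow} yield
\[
r^2\ll y^{2p+1}+4^{-s}y^{3p/2+1}\ll(y^{p/2}+4^{-s})\,T .
\]
Inserting these estimates into \eqref{eq:identity}, we obtain
\[
1-|A|^2\ge T\bigl(2\cos\pi\tau-C(y^{p/2}+4^{-s})\bigr)
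\]
with $C=C(\tau)$. Hence there is $\lambda\in(0,1)$, depending only on $\tau$, such that for large $p$ we have $|A|\le1$ whenever $y^p\le\lambda$.

\medskip\noindent\emph{Step 3: the bound when $y^p\ge\lambda$.}
The interval $y(1-1/p)\le x\le y$ has length at least $\lambda/p$. On it we have $x^p\ge\lambda/4$ and $\widetilde Q(x)\ge x^p\sum_{k<p}\rho_k\gg\lambda\sqrt p$. As $(2p+1)\rho_p\gg\sqrt p$, equation \eqref{eq:margin} gives
\begin{equation}\label{eq:gap}
1-|\widetilde A|\gg\lambda^3 .
\end{equation}
On the other hand, $A-\widetilde A=\widetilde T-T-\Delta\kappa+i\Delta\sin\theta$. By \eqref{eq:moments}, \eqref{eq:m} and \eqref{eq:Delta},
\begin{equation}\label{eq:close}
|A-\widetilde A|\ll\sum_{j<s}m_j+2^{-s}\ll\sqrt\eta+2^{-s}.
\end{equation}
Neither $\lambda$ nor the constants in \eqref{eq:gap} and \eqref{eq:close} depend on $\eta$. We may thus choose $\eta=\eta(\tau)$ so small that $|A-\widetilde A|\le1-|\widetilde A|$ in this range for all large $p$. Then $|A|\le1$ everywhere, and $A$ satisfies \eqref{eq:A} with $n=p+s$.
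\end{proof}

\section{Remarks}

\begin{remark}\label{rem:pi}
Theorem \ref{thm:main} also applies to correcting pulses of nominal angle $\pi$, by the usual passage to the toggling frame \cite{Wim,LYC1}. Write $R_\varphi(\pi(1+\varepsilon))=R_\varphi(\pi)R_\varphi(\pi\varepsilon)$ and move the error-free factors to the left, using $R_\psi(\theta)R_\varphi(\pi)=R_\varphi(\pi)R_{2\varphi-\psi}(\theta)$. This changes the phases by an invertible triangular substitution. For even $L$, the error-free factors multiply to a rotation about the $z$-axis that does not depend on $\varepsilon$. Up to this known rotation, one obtains \eqref{eq:main} with $\gamma=\alpha/\pi$. The sequences constructed in (a) and (c) have even length, so (a) applies for $0<\alpha\le2\pi$ and (c) applies for $0<\alpha<\pi$.
\end{remark}

\begin{remark}
The case $\alpha=\pi$ of Remark \ref{rem:pi}, the NOT gate, is exceptional. Here $\gamma=1$ and $L=2p$, and the numbers $x_k^2$ in \eqref{eq:linear} take only $p+1$ distinct values, all nonzero. If $p+1\le n$, then the first set of equations in \eqref{eq:linear} and Vandermonde's determinant give $\sum a_k=0$, a contradiction. So the least even length for $\gamma=1$ is exactly $2n$. Correspondingly, $\kappa=2y$ for $\tau=1/2$, and the weight $w$ on which the proof of (c) rests vanishes.
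\end{remark}

\begin{remark}
The phases in (a) are obtained from one spectral factorization of the explicit polynomial \eqref{eq:margin}, followed by the recursion in Lemma \ref{lem:reduction}. We do not claim that they can be chosen with the palindromic or antipalindromic symmetries used in \cite{LYC1}.
\end{remark}

\begin{remark}
The constant $\delta$ given by our proof is very small, and we have not optimized it. For $0<\gamma<1$, Theorem \ref{thm:main} places all limit points of $L_n(\gamma)/n$ in $[3/2,2)$. We do not know whether this ratio converges, or whether its limit points depend on $\gamma$.
\end{remark}

\section*{Declaration on the use of generative AI}
The proofs and the text of this paper were produced by an AI model. No argument relies on a computer calculation.

\begin{thebibliography}{9}

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, New York, 1995.

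\bibitem{BHC} K. R. Brown, A. W. Harrow and I. L. Chuang, Arbitrarily accurate composite pulse sequences, \emph{Phys. Rev. A} 70 (2004), 052318.

\bibitem{GV} H. L. Gevorgyan and N. V. Vitanov, Ultrahigh-fidelity composite rotational quantum gates, \emph{Phys. Rev. A} 104 (2021), 012609.

\bibitem{Haa} J. Haah, Product decomposition of periodic functions in quantum signal processing, \emph{Quantum} 3 (2019), 190.

\bibitem{IS} A. Iserles and G. Strang, The optimal accuracy of difference schemes, \emph{Trans. Amer. Math. Soc.} 277 (1983), 779--803.

\bibitem{LYC1} G. H. Low, T. J. Yoder and I. L. Chuang, Optimal arbitrarily accurate composite pulse sequences, \emph{Phys. Rev. A} 89 (2014), 022341.

\bibitem{LYC2} G. H. Low, T. J. Yoder and I. L. Chuang, Methodology of resonant equiangular composite quantum gates, \emph{Phys. Rev. X} 6 (2016), 041067.

\bibitem{Str} G. Strang, Trigonometric polynomials and difference methods of maximum accuracy, \emph{J. Math. and Phys.} 41 (1962), 147--154.

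\bibitem{Wim} S. Wimperis, Broadband, narrowband, and passband composite pulses for use in advanced NMR experiments, \emph{J. Magn. Reson. Ser. A} 109 (1994), 221--231.

\end{thebibliography}

\end{document}
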